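\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[Normalized solutions by direct minimization]{Normalized solutions to strongly sublinear Schr\"odinger equations by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mederski and Schino on least-energy solutions to
\[
-\Delta u+\lambda u=g(u)\quad\text{in }\R^N,\qquad \int_{\R^N}|u|^2\,dx=\rho^2,
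\]
where $N\ge2$, $\rho$ is large, and $g(s)/s$ may tend to $-\infty$ as $s\to0$. We rearrange the positive and negative parts of a minimizing sequence separately. One inequality, obtained by dilation, then gives the mass and the sign of the minimizer, the equation, and the positivity of $\lambda$. The proof uses no approximating problems, no concentration-compactness, no regularity theory, and no Poho\v{z}aev identity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns pairs $(u,\lambda)\in H^1(\R^N)\times\R$, $N\ge2$, that satisfy
\begin{equation}\label{eq}
-\Delta u+\lambda u=g(u)\quad\text{in }\R^N
\end{equation}
and, for a given $\rho>0$,
\begin{equation}\label{eq:mass}
\int_{\R^N}|u|^2\,dx=\rho^2.
\end{equation}
Such pairs describe standing waves of nonlinear Schr\"odinger equations, and \eqref{eq:mass} prescribes their mass. The guiding example is $g(s)=s\ln s^2$, which goes back to \cite{BBM}. It is \emph{strongly sublinear}, meaning that $g(s)/s\to-\infty$ as $s\to0$, and as a result the energy is not finite on all of $H^1(\R^N)$.

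When $g(s)/s\to0$ at the origin, the energy is of class $\cC^1$ and its constrained minimizers are well understood, see \cite{JL,Schino,Shibata}. Logarithmic terms can be handled in a smaller function space \cite{Cazenave,ShuaiYang}. Zhang and Zhang \cite{ZZ} treated strongly sublinear terms for which $g(s)/s$ is strictly increasing on $(0,\infty)$. Mederski and Schino \cite{MS} obtained solutions of large mass with neither monotonicity nor oddness of $g$, and Gallo and Schino \cite{GS} studied the fractional counterpart.

We work under the hypotheses of \cite{MS}. Put $p:=2+4/N$, $G(s):=\int_0^sg(t)\,dt$,
\[
G_+(s):=\int_0^s\max\{g(t),0\}\,dt\quad(s\ge0),\qquad
G_+(s):=\int_s^0\max\{-g(t),0\}\,dt\quad(s<0),
\]
and $G_-:=G_+-G$. Both $G_+$ and $G_-$ vanish at $0$ and are nondecreasing in $|s|$ on each half-line.
\begin{itemize}
\item[(g0)] $g\in\cC(\R)$ and $g(0)=0$.
\item[(g1)] As $s\to0$, $G_+(s)=o(s^2)$ and $G_+'(s)/s$ stays bounded above.
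\item[(g2)] As $|s|\to\infty$, $g(s)=O(|s|^{2^*-1})$ if $N\ge3$, where $2^*=2N/(N-2)$, and $g(s)=o(e^{\alpha s^2})$ for each $\alpha>4\pi$ if $N=2$.
\item[(g3)] As $|s|\to\infty$, $G_+(s)=o(|s|^p)$.
\item[(g4)] $G(\xi_0)>0$ for some $\xi_0\ne0$.
\end{itemize}
Writing $|\cdot|_q$ for the norm of $L^q(\R^N)$, we set
\[
\cD:=\{v\in H^1(\R^N):|v|_2\le\rho\},\qquad\cS:=\{v\in H^1(\R^N):|v|_2=\rho\},
\]
and
\[
J(v):=\frac12|\nabla v|_2^2-\int_{\R^N}G(v)\,dx,\qquad c:=\inf_{\cD}J.
\]
By (g0), (g1), and (g3), $G_+(v)$ is integrable for every $v\in H^1(\R^N)$, so $J$ takes values in $\R\cup\{+\infty\}$. As in \cite{MS}, equation \eqref{eq} is understood against test functions in $\cC_0^\infty(\R^N)$. Finally, $\cK$ denotes the set of $v\in H^1(\R^N)$ such that $v$ or $-v$ is nonnegative, radial, and nonincreasing in $|x|$. Thus the elements of $\cK$ have constant sign and are radial and radially monotonic.

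The following is \cite[Theorem 1.1]{MS}.

\begin{Th}\label{th:main}
Assume (g0)--(g4). There is $\bar\rho>0$ such that, whenever $\rho>\bar\rho$, problem \eqref{eq}--\eqref{eq:mass} has a solution $(u,\lambda)$ with
\[
u\in\cS\cap\cK,\qquad J(u)=\min_{\cD}J<0,\qquad\lambda>0.
\]
\end{Th}

The proof in \cite{MS} first modifies $G_-$ near the origin to obtain $\cC^1$ functionals. Each of these is minimized by concentration-compactness, through Lions' lemma, the Brezis--Lieb lemma, and strict subadditivity. The sign and the symmetry of the minimizers are taken from a theorem in \cite{JL}. The modification is then removed with the help of Poho\v{z}aev identities for both the modified and the limit equations. The existence proof in \cite{GS} uses the same modification. The one in \cite{ZZ} does not, but it needs the monotonicity of $g(s)/s$ both for a Brezis--Lieb splitting and for strict subadditivity.

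Here we work with $J$ itself. Let $\theta(v):=|v|_2^2/\rho^2$. Dilating $v$ onto $\cS$ shows that
\begin{equation}\label{eq:key}
\Phi(v):=\frac12\theta(v)^{2/N}|\nabla v|_2^2-\int_{\R^N}G(v)\,dx-c\,\theta(v)\ge0\qquad\text{for all }v\in H^1(\R^N).
\end{equation}
We use this twice. Applied to the limits of the rearranged positive and negative parts of a minimizing sequence, it forces one of them to vanish and the other, $u$, to carry all the mass. Then $\Phi(u)=0$, so $u$ is an \emph{unconstrained} minimizer of $\Phi$. Differentiating along test functions gives \eqref{eq}, with a multiplier that is visibly positive. A dilation does not change the values of a function, which is why no control of $G_-$ near the origin is needed.

The ingredients have a long history. Rearrangement and radial compactness were used for scalar field equations by Strauss \cite{Strauss} and by Berestycki and Lions \cite{BL}. Brezis and Lieb \cite{BrL} derived field equations from minimizers of non-smooth functionals, and the corresponding fact under a mass constraint appears in \cite{GS,ZZ}. The dilation behind \eqref{eq:key} is the one that gives subadditivity in \cite{Shibata}, \cite[Lemma 2.2]{JL}, and \cite{MS}. Byeon, Jeanjean, and Mari\c{s} \cite[Section 3]{BJM} used scaling to show that minimizers of a related problem do not change sign. Minimization over $\cD$ is due to Bieganowski and Mederski \cite{BM}. What we add is the observation that \eqref{eq:key}, with its gradient term retained, replaces all the steps described above. The other results of \cite{MS}, such as multiplicity and the compactness of arbitrary minimizing sequences, are not discussed here.

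Besides elementary facts on Sobolev spaces, we use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
|v|_p^p\le C_N|v|_2^{4/N}|\nabla v|_2^2\qquad\text{for all }v\in H^1(\R^N)
\end{equation}
and the following properties of the Schwarz rearrangement \cite[Section 3.3 and Lemma 7.17]{LL}. If $0\le v\in H^1(\R^N)$, then $0\le v^*\in\cK$ and
\begin{equation}\label{eq:Schwarz}
|\nabla v^*|_2\le|\nabla v|_2,\qquad\int_{\R^N}F(v^*)\,dx=\int_{\R^N}F(v)\,dx
\end{equation}
for every continuous nondecreasing $F\colon[0,\infty)\to[0,\infty)$ with $F(0)=0$.

Section \ref{SecMin} produces the minimizer, and Section \ref{SecSol} completes the proof of Theorem \ref{th:main}.

\section{Solutions to the minimization problem}\label{SecMin}

In this section $\rho>0$ is fixed and (g0), (g1), (g3) are in force. Our goal is the next statement.

\begin{Th}\label{th:min}
If $c<0$, then $J(u)=c$ for some $u\in\cS\cap\cK$.
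\end{Th}

By (g1), (g3), and the continuity of $G_+$, for each $\delta>0$ there are $r_\delta,C_\delta>0$ such that
\begin{equation}\label{eq:growth}
G(s)\le G_+(s)\le\delta\bigl(s^2+|s|^p\bigr)+C_\delta\chi_{\{|s|>r_\delta\}}\qquad\text{for all }s\in\R,
\end{equation}
where $\chi$ denotes a characteristic function. Moreover, Chebyshev's inequality gives
\begin{equation}\label{eq:Cheb}
\bigl|\{|v|>r_\delta\}\bigr|\le\rho^2/r_\delta^2\qquad\text{for all }v\in\cD.
\end{equation}

\begin{Lem}\label{lem:direct}
(i) There is $C>0$ such that $J(v)\ge\frac14|\nabla v|_2^2-C$ for all $v\in\cD$. In particular, $c$ is finite.

(ii) If $v_n\in\cD\cap\cK$ converges to $v$ weakly in $H^1(\R^N)$ and a.e., then $J(v)\le\liminf_nJ(v_n)$.
\end{Lem}

\begin{proof}
(i) For $v\in\cD$, \eqref{eq:growth}, \eqref{eq:Cheb}, and \eqref{eq:GN} give
\[
\int_{\R^N}G(v)\,dx\le\delta\rho^2+\delta C_N\rho^{4/N}|\nabla v|_2^2+C_\delta\rho^2/r_\delta^2.
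\]
Choose $\delta$ with $\delta C_N\rho^{4/N}=1/4$. Since also $c\le J(0)=0$, $c$ is finite.

(ii) Fix $\delta>0$ and let $B$ be the ball of measure $\rho^2/r_\delta^2$ centred at the origin. Since $|v_n|$ is radial and nonincreasing, \eqref{eq:Cheb} implies $|v_n|\le r_\delta$ a.e.\ outside $B$. So, by \eqref{eq:growth},
\[
\delta\bigl(v_n^2+|v_n|^p\bigr)-G(v_n)\ge-C_\delta\chi_B.
\]
The right-hand side is integrable and independent of $n$, hence Fatou's lemma applies. With $M:=\sup_n(|v_n|_2^2+|v_n|_p^p)<\infty$, it yields
\[
-\int_{\R^N}G(v)\,dx\le\int_{\R^N}\delta\bigl(v^2+|v|^p\bigr)-G(v)\,dx\le\delta M+\liminf_n\left(-\int_{\R^N}G(v_n)\,dx\right).
\]
Let $\delta\to0^+$ and use $|\nabla v|_2\le\liminf_n|\nabla v_n|_2$.
\end{proof}

\begin{Lem}\label{lem:key}
Inequality \eqref{eq:key} holds.
\end{Lem}

\begin{proof}
We have $\Phi(0)=0$. If $v\ne0$ and $\theta=\theta(v)$, then $v(\theta^{1/N}\cdot)\in\cS$, so
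\[
c\le J\bigl(v(\theta^{1/N}\cdot)\bigr)=\frac1\theta\left(\frac12\theta^{2/N}|\nabla v|_2^2-\int_{\R^N}G(v)\,dx\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
Take $u_n\in\cD$ with $J(u_n)\to c$ and put
\[
v_n:=\bigl(\max\{u_n,0\}\bigr)^*,\qquad w_n:=-\bigl(\max\{-u_n,0\}\bigr)^*.
\]
Each of $|u_n|_2^2$, $|\nabla u_n|_2^2$, and $\int_{\R^N}G_\pm(u_n)\,dx$ is the sum of the contributions of $\{u_n>0\}$ and $\{u_n<0\}$. Hence \eqref{eq:Schwarz}, with $F(s)$ equal to $s^2$, $G_\pm(s)$, and $G_\pm(-s)$, gives
\[
J(v_n)+J(w_n)\le J(u_n),\qquad\theta(v_n)+\theta(w_n)=\theta(u_n)\le1.
\]
By Lemma \ref{lem:direct}\,(i), $v_n$ and $w_n$ are bounded in $H^1(\R^N)$. Along a subsequence they converge, weakly and a.e., to some $v$ and $w$. Sign, symmetry, and monotonicity are preserved by a.e.\ convergence, so $v,w\in\cK$. By Lemma \ref{lem:direct}\,(ii) and the weak lower semicontinuity of $|\cdot|_2$,
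\[
J(v)+J(w)\le c,\qquad\theta(v)+\theta(w)\le1.
\]
Adding the inequalities $\Phi(v)\ge0$ and $\Phi(w)\ge0$, we obtain
\[
\begin{split}
\frac{1-\theta(v)^{2/N}}2|\nabla v|_2^2+\frac{1-\theta(w)^{2/N}}2|\nabla w|_2^2
&\le J(v)+J(w)-c\bigl(\theta(v)+\theta(w)\bigr)\\
&\le c\bigl(1-\theta(v)-\theta(w)\bigr)\le0.
\end{split}
\]
Both terms on the left are nonnegative, so equality holds throughout. Thus each of $v,w$ is either $0$ or an element of $\cS$, and $\theta(v)+\theta(w)=1$ because $c<0$. Consequently one of them is $0$, and the other, which we call $u$, lies in $\cS\cap\cK$. Finally, $c\le J(u)=J(v)+J(w)\le c$.
\end{proof}

\section{Solutions to \texorpdfstring{\eqref{eq}}{(1.1)} and the mass threshold}\label{SecSol}

From now on we assume all of (g0)--(g4).

\begin{Lem}\label{lem:neg}
There is $\bar\rho>0$ such that $c<0$ for all $\rho>\bar\rho$.
\end{Lem}

\begin{proof}
As in \cite{BL}, let $\psi$ equal $\xi_0$ for $|x|\le R$, vanish for $|x|\ge R+1$, and be affine in $|x|$ in between. Then $\int_{\R^N}G(\psi)\,dx=G(\xi_0)|B_1|R^N+O(R^{N-1})$, where $B_1$ is the unit ball. Fix $R$ so large that this is positive. By \eqref{eq:key},
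\[
c\,\theta(\psi)\le\frac12\rho^{-4/N}|\psi|_2^{4/N}|\nabla\psi|_2^2-\int_{\R^N}G(\psi)\,dx,
\]
and the right-hand side is negative for all large $\rho$.
\end{proof}

\begin{Lem}\label{lem:diff}
Let $u\in\cK$ satisfy $G(u)\in L^1(\R^N)$ and let $\vp\in\cC_0^\infty(\R^N)$. Then $g(u)\in L^1_{\mathrm{loc}}(\R^N)$ and
\[
\frac d{dt}\bigg|_{t=0}\int_{\R^N}G(u+t\vp)\,dx=\int_{\R^N}g(u)\vp\,dx.
\]
\end{Lem}

\begin{proof}
The function $G(u+t\vp)-G(u)$ vanishes outside the support of $\vp$. By the mean value theorem and dominated convergence, it therefore suffices to bound $|g(u+t\vp)|$, for $|t|\le1$, by one locally integrable function.

If $N\ge3$, (g0) and (g2) give the bound $C(1+|u|^{2^*-1})$, and $u\in L^{2^*}(\R^N)$.

If $N=2$, they give $|g(s)|\le Ce^{5\pi s^2}$, hence the bound $C'e^{10\pi u^2}$. Write $u=u(r)$ with $r=|x|$. For $0<r<R$, the Cauchy--Schwarz inequality yields
\[
|u(r)|\le|u(R)|+\left(\int_0^R|u'(\tau)|^2\tau\,d\tau\right)^{1/2}\left(\ln\frac Rr\right)^{1/2}.
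\]
The integral tends to $0$ with $R$, so $u(r)^2=o(\ln(1/r))$ as $r\to0^+$. As $|u|$ is nonincreasing, $e^{10\pi u^2}\le C''(1+|x|^{-1})$, which is locally integrable in $\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\rho>\bar\rho$, with $\bar\rho$ from Lemma \ref{lem:neg}. Theorem \ref{th:min} provides $u\in\cS\cap\cK$ with $J(u)=c<0$. In particular, $G(u)\in L^1(\R^N)$, $\theta(u)=1$, and $\Phi(u)=0$.

Let $\vp\in\cC_0^\infty(\R^N)$. The function $t\mapsto\Phi(u+t\vp)$ has a minimum at $t=0$ by \eqref{eq:key}, and it is differentiable there by Lemma \ref{lem:diff}. Since $\frac d{dt}\big|_{t=0}\theta(u+t\vp)=2\rho^{-2}\int_{\R^N}u\vp\,dx$, we get
\[
0=\int_{\R^N}\nabla u\cdot\nabla\vp\,dx-\int_{\R^N}g(u)\vp\,dx+\frac2{\rho^2}\left(\frac1N|\nabla u|_2^2-c\right)\int_{\R^N}u\vp\,dx.
\]
This is \eqref{eq} with
\[
\lambda=\frac2{\rho^2}\left(\frac1N|\nabla u|_2^2-c\right)>0.\qedhere
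\]
\end{proof}

\begin{Rem}
(i) The second condition in (g1) was never used, and (g2) was used only in Lemma \ref{lem:diff}.

(ii) The size of $\rho$ matters only through $c<0$. This holds if and only if $\rho>\rho_*$, where
\[
\rho_*^{4/N}:=\inf\left\{\frac{|v|_2^{4/N}|\nabla v|_2^2}{2\int_{\R^N}G(v)\,dx}:v\in H^1(\R^N),\ \int_{\R^N}G(v)\,dx>0\right\}.
\]
Indeed, if $\rho>\rho_*$, then $c<0$ by \eqref{eq:key}. Conversely, if $v\in\cD$ and $J(v)<0$, then the quotient above is smaller than $\rho^{4/N}$. Hence the conclusion of Theorem \ref{th:main} holds exactly for $\rho>\rho_*$. For earlier work on such thresholds, see \cite{BS,GS,JL,Shibata}.
\end{Rem}

\end{document}
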